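\documentclass[reqno,oneside,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\BQH}{BQH}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\lin}{{\rm line}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gM}{\mathfrak{M}}

\begin{document}

\begin{center}
\textbf{On the regularity of the big quantum cohomology\\
of Grassmannians of isotropic lines}
\end{center}
\begin{center}
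Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}

{\small
\noindent {\scshape Abstract.} This paper gives an elementary proof of the theorem of Cruz Morales, Mellit, Perrin and Smirnov that the big quantum cohomology of the symplectic Grassmannian $\IG(2,2n)$ is a regular ring. We deform the quantum product along the second Chern class of the tautological bundle. With this choice every four-point invariant that we meet either vanishes for an evident reason or contains a divisor, and the remaining enumerative geometry is that two points of a projective space span a line. Neither quantum Schubert calculus nor mirror symmetry is used. The same argument exhibits the singularity of type $A_{n-1}$.
}

\vspace{10pt}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Semisimplicity and regularity}

According to Dubrovin's conjecture \cite{Du}, a Fano variety $X$ should carry a full exceptional collection exactly when its big quantum cohomology $\BQH(X)$ is generically semisimple. The Grassmannians $\IG(2,2n)$ of isotropic planes in a symplectic vector space show that the small ring $\QH(X)$ does not suffice here. For $n\geq 3$ the small ring has nilpotents \cite{ChMaPe,ChPe}, yet the big ring is generically semisimple \cite{GMS,Pe}. Cruz Morales, Mellit, Perrin and Smirnov explained this by a stronger statement, the main theorem of \cite{CMMPS} (see also the earlier version \cite{MPS}). Our purpose is to give it a simpler proof (see Theorem~\ref{thm:regular}).

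\medskip

\noindent {\bf Theorem~A.} For every $n\geq 2$, the algebra $\BQH(\IG(2,2n))$ is a regular ring.

\subsection{Earlier proofs}

The proof in \cite{CMMPS} starts from the presentation of $\QH(X)$ by $2n-2$ special Schubert classes due to Buch, Kresch and Tamvakis \cite{BKT}. A second presentation is derived from it and used to locate the non-reduced point. The product is then deformed along the special class $\sigma_2$: the invariants $\langle \pt,\sigma_2,\sigma_i,\sigma_j\rangle_1$ are computed and carried through the determinantal relations, which requires one more invariant from \cite{ChPe}. Perrin and Smirnov \cite{PeSm} extended the theorem to the other coadjoint varieties of Picard rank one, and they quote \cite{CMMPS} for $\IG(2,2n)$.

Recently Li, Liu, Yu and Zhang \cite[Theorem~1.4]{LLYZ} proved regularity for every $G/P$. This is far more general than Theorem~A. It is deduced from the big quantum $D$-module mirror theorem for $G/P$, which in turn rests on Chow's small mirror theorem for Rietsch's superpotential.

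\subsection{Regularity via the second Chern class}

The cohomology of $X=\IG(2,2n)$ is generated by the Chern classes $h=c_1(\cU^*)$ and $\tau=c_2(\cU^*)$ of the dual tautological bundle. Its first relation has the form $h^{2n-2}+\tau\cdot(\dots)=0$. We deform along $\tau$, with parameter $t$, and observe that
\[
\langle \pt,\tau,\tau,\gamma\rangle_1=0\qquad\text{for all }\gamma,
\]
because a plane and two general hyperplanes in $\C^{2n}$ have no common non-zero vector. So, to first order, the only monomial of the relation that changes is $h^{2n-2}$, and the divisor axiom takes care of it. This gives the first of the two relations
\[
\prod_{k=1}^{n-1}(h^2-\lambda_k\tau)\equiv qt \pmod{t^2},
\qquad\qquad
\tau\, g(h,\tau)\equiv qh \pmod t .
\]
Here the $\lambda_k$ are distinct non-zero constants, and $g$ is a polynomial whose coefficients we never need. Theorem~A can be read off from these relations. From Gromov--Witten theory we use only the general properties listed in Section~\ref{sec:conventions}. In particular, nothing is assumed about $\QH(X)$.

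Several ingredients are borrowed. The plan of deforming in one direction and bounding Zariski tangent spaces comes from \cite{MPS,CMMPS}, and the divisor axiom is applied to such deformations in \cite{Pe}. The second relation, which we reprove, is a case of the quantum Pieri rule of \cite{BKT} and appears in \cite[Corollary~4.2]{CMMPS}. The existence of two relations with these linear terms is recorded in \cite[Theorem~1.5]{PeSm} as a consequence of \cite{CMMPS}. Chern roots are used to solve the equations of the small ring in \cite{ChPe,CMMPS} and, together with roots of unity, in \cite{Pech}. What is new, as far as we know, is the use of the vanishing above to dispense with the computation of the deformed presentation.

\subsection{The singularity of type $A_{n-1}$}

Our argument also determines $\QH(X)$. By Hertling's theorems, applied as in \cite{CMMPS}, we therefore recover the second result of that paper (see Section~\ref{sec:singularity}).

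\medskip

\noindent {\bf Theorem~B.} If the genus zero potential of $\IG(2,2n)$ converges near the origin, then the associated germ of $F$-manifold is a product of bases of semiuniversal unfoldings: one of type $A_{n-1}$ and $(2n-1)(n-1)$ of type $A_1$.

\medskip

Kuznetsov's appendix to \cite{CMMPS}, on derived categories, is logically independent of these two theorems and is not treated here.

\section{Conventions for quantum cohomology}
\label{sec:conventions}

In this section $X=G/P$ is a complex rational homogeneous space of Picard rank one. It is embedded in projective space by the ample generator $h$, and $-K_X=rh$. Classes in $H^{2i}(X,\QQ)$ are said to have degree $i$.

\subsection{Definition}

Fix an algebraically closed field $K$ of characteristic zero and an element $q\in K^\times$. The setting of \cite{CMMPS} is $K=\overline{\QQ((q))}$; for Theorem~B we will take $K=\C$ and $q=1$.

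Let $\Delta_0,\dots,\Delta_s$ be a homogeneous basis of $H^*(X,\QQ)$, let $\Delta^0,\dots,\Delta^s$ be the Poincar\'e dual basis, and put $T=\sum t_i\Delta_i$. The ring $\BQH(X)$ is the free module $H^*(X,\QQ)\otimes K[[t_0,\dots,t_s]]$ with the commutative and associative product
\begin{equation}\label{eq:product}
\alpha\star\beta=\sum_{c=0}^s\ \sum_{d,j\geq 0}\frac{q^d}{j!}\,
\langle \alpha,\beta,\Delta_c,\underbrace{T,\dots,T}_{j}\rangle_d\ \Delta^c ,
\end{equation}
where the brackets are genus zero Gromov--Witten invariants of degree $d$. By (a) below, each monomial in the $t_i$ occurs with finitely many $d$. A change of basis amounts to a linear change of the $t_i$. Setting all $t_i$ to zero gives the small ring $\QH(X)$.

\subsection{Properties of the invariants}

We use the following facts from \cite[Section~7]{FuPa}.

\begin{itemize}
\item[(a)] $\langle\gamma_1,\dots,\gamma_m\rangle_d=0$ unless $\sum\deg\gamma_i=\dim X+rd+m-3$.
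\item[(b)] $\langle\gamma_1,\dots,\gamma_m\rangle_0$ equals $\int_X\gamma_1\gamma_2\gamma_3$ for $m=3$ and vanishes for $m>3$.
\item[(c)] $\langle h,\gamma_1,\dots,\gamma_m\rangle_1=\langle\gamma_1,\dots,\gamma_m\rangle_1$ (the divisor axiom).
\item[(d)] Let $\Gamma_1,\dots,\Gamma_m$ be general $G$-translates of subvarieties of $X$ whose classes satisfy the equality in (a) with $d=1$. Then there are finitely many tuples $(\ell,p_1,\dots,p_m)$ with $\ell\subset X$ a line and $p_i\in\ell\cap\Gamma_i$, and their number is $\langle[\Gamma_1],\dots,[\Gamma_m]\rangle_1$.
\end{itemize}

Property (d) is \cite[Lemma~14]{FuPa}, a consequence of Kleiman's theorem \cite{Kl} that general translates intersect properly and generically transversally. If each $\Gamma_i$ is the intersection of $X$ with a linear space, finiteness forces $\ell\cap\Gamma_i=\{p_i\}$, so in that case we simply count lines.

\section{Geometry of $\IG(2,2n)$}

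Let $V$ be a complex symplectic vector space of dimension $2n\geq 4$. From now on $X=\IG(2,2n)$ is the variety of two-dimensional isotropic subspaces $U\subset V$. It is homogeneous under $\Sp(V)$ and is a hyperplane section of $\G(2,V)$, so $\dim X=4n-5$ and $r=2n-1$. We write $\cU$ for the tautological subbundle and put
\[
h=c_1(\cU^*),\qquad \tau=c_2(\cU^*).
\]
Polynomials in $h$ and $\tau$ are graded by $\deg h=1$ and $\deg\tau=2$.

\subsection{Cohomology ring}

Let $\zeta\in K$ be a primitive $2n$-th root of unity. The numbers $\lambda_k=2+\zeta^k+\zeta^{-k}$, for $1\leq k\leq n-1$, are distinct and non-zero. The next lemma is classical.

\begin{lemma}\label{lemma:cohomology}
The algebra $H^*(X,\QQ)$ has dimension $2n(n-1)$ and is generated by $h$ and $\tau$. These classes satisfy $\prod_{k=1}^{n-1}(h^2-\lambda_k\tau)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the variety of flags $L\subset U$ with $\dim L=1$ and $U\in X$. Let $\cL\subset\cU$ be the tautological flag, and put $x=c_1(\cL^*)$ and $y=c_1((\cU/\cL)^*)$, so that $h=x+y$ and $\tau=xy$.

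Over $\p(V)$, the variety $Y$ is the projectivization of the bundle $\cL^\perp/\cL$, which has rank $2n-2$ and total Chern class $(1-x^2)^{-1}$. Hence $H^*(Y)$ has dimension $2n(2n-2)$, it is generated by $x$ and $y$, and
\[
0=\sum_{i=0}^{n-1}x^{2i}y^{2n-2-2i}
=\prod_{k=1}^{n-1}(x-\zeta^ky)(x-\zeta^{-k}y)
=\prod_{k=1}^{n-1}(h^2-\lambda_k\tau).
\]
Over $X$ we have $Y=\p(\cU)$, so $H^*(Y)=H^*(X)\oplus xH^*(X)$. Since every polynomial in $x$ and $y$ can be written as $P(h,\tau)+xQ(h,\tau)$, the lemma follows.
\end{proof}

\subsection{Lines and their vertices}

For a hyperplane $H\subset V$ and a one-dimensional subspace $L\subset V$, consider the linear sections
\[
Z_H=\{U\in X\mid U\subset H\},\qquad
\Pi_L=\{U\in X\mid L\subset U\}=\p(L^\perp/L)\simeq\p^{2n-3}.
\]
All the $Z_H$ are translates of each other, and so are all the $\Pi_L$. The variety $Z_H$ is the zero locus of a general section of the globally generated bundle $\cU^*$, so $[Z_H]=\tau$. The class $\sigma=[\Pi_L]$ has degree $2n-2$, and by Lemma~\ref{lemma:cohomology} we can write $\sigma=g(h,\tau)$ for a homogeneous polynomial $g$ of that degree. We have $\tau\sigma=0$, because $Z_H$ and $\Pi_L$ are disjoint when $L\not\subset H$.

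Every line in $\G(2,V)$ is a pencil $\{U\mid L\subset U\subset W\}$ with $\dim L=1$ and $\dim W=3$. We call $L$ its \emph{vertex}. The lines of $X$ with vertex $L$ are thus the lines of the projective space $\Pi_L$. If $L\subset H$, then $W\cap H$ contains a member of the pencil. Therefore
\begin{equation}\label{eq:vertex}
\text{a line of $X$ meets $Z_H$ if and only if its vertex lies in $H$.}
\end{equation}

\section{Three Gromov--Witten invariants}

We denote by $\pt$ and $\lin$ the classes of a point and of a line in $X$.

\begin{lemma}\label{lemma:invariants}
The following equalities hold:
\begin{itemize}
\item[(i)] $\langle\pt,\tau,\tau,\gamma\rangle_1=0$ for all $\gamma\in H^*(X,\QQ)$;
\item[(ii)] $\langle\pt,\tau,h^{2n-3}\rangle_1=1$;
\item[(iii)] $\langle\lin,\tau,\sigma\rangle_1=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply (d) and \eqref{eq:vertex}, with all the subvarieties in general position.

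\smallskip

(i) A line through the point $U$ that meets $Z_H$ and $Z_{H'}$ would have its vertex in $U\cap H\cap H'=0$. So there is no such line.

\smallskip

(ii) The lines through $U$ that meet $Z_H$ are the lines through $U$ in $\Pi_L\simeq\p^{2n-3}$, where $L=U\cap H$. A linear section of $X$ of codimension $2n-3$ in general position meets $\Pi_L$ in one point, different from $U$. Exactly one line joins these two points.

\smallskip

(iii) Let $\ell'\subset X$ be the line given by a flag $L'\subset W'$, and let $\ell$ be a line with vertex $L$ that meets $\ell'$, $Z_H$ and $\Pi_M$. These conditions imply $L\subset W'$, $L\subset H$ and $L\subset M^\perp$ respectively. So $L$ is the one-dimensional space $W'\cap H\cap M^\perp$. It differs from $L'$ and $M$, since these do not lie in $H$. Hence $\Pi_L$ meets $\ell'$ exactly at the point $L+L'$, and meets $\Pi_M$ exactly at the point $L+M$. The two points are distinct because $M\not\subset W'$. So $\ell$ must be the line of $\Pi_L$ joining them, and this line does satisfy the three conditions.
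\end{proof}

\section{Big quantum cohomology of $\IG(2,2n)$}

\subsection{First order deformation}

Choose the basis with $\Delta_2=\tau$, write $t=t_2$, and put
\[
B=\BQH(X)/(t^2,\ t_i\text{ for }i\neq 2),\qquad\text{so that}\qquad B/(t)=\QH(X).
\]
By (a), the term with $q^dt^j$ in the product \eqref{eq:product} is a cohomology class of degree
\begin{equation}\label{eq:degree}
\deg\alpha+\deg\beta-(2n-1)d+j.
\end{equation}

\begin{prop}\label{prop:relations}
The $K$-algebra $B$ is generated by $h$, $\tau$ and $t$. With all products taken in $B$, we have
\begin{align}
\prod_{k=1}^{n-1}(h^2-\lambda_k\tau)&=qt, \label{eq:rel1}\\
\tau\, g(h,\tau)&\equiv qh \pmod t. \label{eq:rel2}
\end{align}
\end{prop}

\begin{proof}
In this proof juxtaposition denotes the cup product, and $P_\star$ denotes the value of a polynomial $P$ at $(h,\tau)$ computed in $B$. If $P$ is homogeneous, then by \eqref{eq:degree} the difference $P_\star-P(h,\tau)$ is congruent modulo $t$ to a combination of classes of lower degree. The first assertion follows from Lemma~\ref{lemma:cohomology} by induction on the degree, as in \cite{SiTi}.

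If $\deg\alpha+\deg\beta\leq 2n-2$, then (b) and \eqref{eq:degree} give
\[
\alpha\star\beta=\alpha\beta+\langle\pt,\tau,\alpha,\beta\rangle_1\,qt \qquad\text{in }B,
\]
and the last term is zero when the inequality is strict. So a monomial in $h$ and $\tau$ of degree less than $2n-2$ has the same value for both products. By Lemma~\ref{lemma:invariants}(i), so does a monomial of degree $2n-2$ that contains $\tau$. For the one remaining monomial of that degree, (c) and Lemma~\ref{lemma:invariants}(ii) give $h\star h^{2n-3}=h^{2n-2}+qt$. Thus
\[
P_\star=P(h,\tau)+P(1,0)\,qt\qquad\text{for every homogeneous $P$ of degree $2n-2$.}
\]
Applied to the relation of Lemma~\ref{lemma:cohomology}, this is \eqref{eq:rel1}. Applied to $g$, it gives $g_\star\equiv\sigma$ modulo~$t$. By \eqref{eq:degree} and Lemma~\ref{lemma:invariants}(iii) we then have
\[
\tau\star g_\star\equiv\tau\sigma+\langle\lin,\tau,\sigma\rangle_1\,qh=qh\pmod t. \qedhere
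\]
\end{proof}

\subsection{Regularity}

From here on all products are quantum products.

\begin{thm}\label{thm:regular}
$\BQH(X)$ is a regular ring.
\end{thm}

\begin{proof}
Let $\gm$ be a maximal ideal of $B$. It contains the nilpotent element $t$. We first show that $\gm B_\gm$ is principal.

\smallskip

\emph{Case 1: $h\in\gm$.} As the $\lambda_k$ are non-zero, \eqref{eq:rel1} gives $\tau\in\gm$, so $\gm=(h,\tau,t)$. In the local ring $B_\gm/(\tau)$ the two relations read $qt=h^{2n-2}$ and $h\in(t)$. Hence $h\in(h^2)$ there, which forces $h=0$ and then $t=0$. So $\gm B_\gm=(\tau)$.

\smallskip

\emph{Case 2: $h\notin\gm$.} As the $\lambda_k$ are distinct, at most one factor in \eqref{eq:rel1} lies in $\gm$. In the local ring $B_\gm/(t)$ we therefore have $\tau=h^2/\lambda_k$ for some $k$, and this ring is generated by $h$. Substituting in \eqref{eq:rel2} and dividing by $h$, we obtain
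\begin{equation}\label{eq:separable}
\mu_k h^{2n-1}=q,\qquad\text{where }\mu_k=\lambda_k^{-1}g(1,\lambda_k^{-1})\in K.
\end{equation}
Since $q\neq 0$, this equation has no multiple roots. So $B_\gm/(t)=K$ and $\gm B_\gm=(t)$.

\smallskip

Now let $\gM$ be a maximal ideal of $\BQH(X)$. Since $\BQH(X)$ is finite and free over $K[[t_0,\dots,t_s]]$, the ideal $\gM$ contains all the $t_i$ and has height $s+1$. In particular it is the preimage of a maximal ideal of $B$, and $t^2\in\gM^2$. By the above, $\gM/\gM^2$ is spanned by the $s$ variables $t_i$ with $i\neq 2$ together with one of $\tau$ and $t$. Hence $\BQH(X)_\gM$ is regular.
\end{proof}

\begin{cor}\label{cor:semisimple}
The generic fiber of $\BQH(X)$ over $K[[t_0,\dots,t_s]]$ is semisimple.
\end{cor}

\begin{proof}
It is an Artinian localization of a regular ring, hence a product of fields.
\end{proof}

\section{Relation to the $A_{n-1}$-singularity}
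\label{sec:singularity}

The proof of Theorem~A is complete. We now deduce Theorem~B.

\subsection{Structure of $\QH(X)$}

The following statement is \cite[Proposition~4.3]{CMMPS}. There it is a step towards regularity, while here it is a by-product.

\begin{prop}\label{prop:small}
There is an isomorphism $\QH(X)\simeq K[\varepsilon]/(\varepsilon^{n-1})\times K^{(2n-1)(n-1)}$.
\end{prop}

\begin{proof}
The local factors of $\QH(X)$ are the rings $B_\gm/(t)$. Those of Case~2 are copies of $K$, and by \eqref{eq:separable} there are at most $2n-1$ of them for each of the $n-1$ values of $k$. Case~1 gives at most one factor, whose maximal ideal is $(\tau)$. In that factor $h^2\in(\tau^2)$, so each $h^2-\lambda_k\tau$ is a unit multiple of $\tau$, and \eqref{eq:rel1} gives $\tau^{n-1}=0$. It is thus a quotient of $K[\varepsilon]/(\varepsilon^{n-1})$. Since $\dim\QH(X)=2n(n-1)=(n-1)+(2n-1)(n-1)$, all these bounds are attained.
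\end{proof}

\subsection{The $F$-manifold}

This last step is the one taken in \cite[Section~7]{CMMPS}. Let $K=\C$ and $q=1$, and assume that the potential converges near the origin of $M=H^*(X,\C)$. Then \eqref{eq:product} is a multiplication on the tangent sheaf that makes $(M,0)$ a germ of $F$-manifold. The analytic spectrum of this sheaf of algebras is called the spectral cover. We use two theorems of Hertling.

\begin{itemize}
\item A germ of $F$-manifold is a product of irreducible germs, whose tangent algebras at the base point are the local factors of its own \cite[Theorem~2.11]{He}.
\item If an irreducible germ is generically semisimple and its spectral cover is smooth, then it is the base of a semiuniversal unfolding of an isolated hypersurface singularity \cite[Theorem~5.6]{He}. Its tangent algebra at the base point is then the Milnor algebra of the singularity.
\end{itemize}

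\begin{proof}[Proof of Theorem~B]
The completed local rings of the spectral cover at the points over $0$ are the local factors of $\BQH(X)$. By Theorem~\ref{thm:regular} the cover is smooth at these points, and by Corollary~\ref{cor:semisimple} the germ is generically semisimple. So $(M,0)$ is a product of bases of semiuniversal unfoldings, and the Milnor algebras are the factors in Proposition~\ref{prop:small}. A singularity with Milnor algebra $\C[\varepsilon]/(\varepsilon^m)$ has corank at most one and Milnor number $m$, so it is of type $A_m$ \cite[Section~11.1]{AGV}.
\end{proof}

\begin{rmk}
Convergence for small $q$ is proved in \cite[Theorem~1.2]{LLYZ}, and the homogeneity of the potential transfers it to $q=1$. With that result the hypothesis of Theorem~B can be dropped.
\end{rmk}

\end{document}
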